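\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lavrentiev gaps and vanishing second gradients]{The Lavrentiev phenomenon in Nonlinear Elasticity under arbitrarily strong coercivity and the limit of vanishing second gradients}
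\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no coercivity condition rules out the Lavrentiev phenomenon for homogeneous, frame indifferent, polyconvex materials in three dimensions. Any such coercive energy density can be increased outside a prescribed compact set of deformation gradients so that, in a displacement-traction problem on a smooth convex body with smooth boundary values, Lipschitz deformations miss the minimal energy by an arbitrarily large amount. Starting from a density of polynomial growth, we obtain the same for frictionless contact with a smooth obstacle. The examples involve neither fracture nor a collapse of material. They imply that second-gradient models need not converge to the simple material as the higher order term vanishes.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

For a hyperelastic body $\Omega\subset\RR^3$ with a polyconvex and coercive energy density $W$, the theory of Ball \cite{Ba77} provides minimizers of
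\[
 E(y):=\int_\Omega W(\nabla y)\,dx .
\]
Interpenetration can be restricted by the Ciarlet-Ne\v{c}as condition \cite{CN},
\begin{equation}\label{CN}
 \int_\Omega\det\nabla y\,dx=\abs{y(\Omega)}.
\end{equation}
Very little is known about the regularity of these minimizers, and a common remedy is to pass to the non-simple material
\begin{equation}\label{Esigma}
 E_\sigma(y):=E(y)+\sigma\int_\Omega\abs{D^2y}^s\,dx,\qquad \sigma>0,\quad s>3 .
\end{equation}
Under suitable coercivity, this yields a uniform lower bound on the determinant \cite{HK} and convergent numerical schemes \cite{MR}. Kr\"omer and Valdman \cite{KV} introduced a computable penalization of \eqref{CN} and proved its convergence for fixed $\sigma$. They left the limit $\sigma\to0$ open. The difficulty is the Lavrentiev phenomenon: regular deformations might be unable to approach the minimum of $E$.

Whether this can happen when the growth of $W$ excludes cavitation was asked in \cite{BM} and \cite{Ba02}. Foss, Hrusa and Mizel \cite{FHM} found planar examples in which the tip of a circular sector is held in the corner of a narrower sector that confines the body. Almi, Kr\"omer and Molchanova \cite{AKM} gave examples in two and three dimensions in which two parts of a body cross each other after a cross-section of each has been collapsed. This requires a weak resistance to compression. The recent neo-Hookean example of \cite{BHMR} relies on a discontinuous deformation. It therefore remained conceivable that, for a homogeneous body under the usual boundary conditions, the phenomenon disappears once $W$ is coercive enough to make all deformations of finite energy homeomorphisms. The approximation of Sobolev homeomorphisms by diffeomorphisms, proved in the plane in \cite{IKO} and announced in three dimensions in \cite{OAI}, does not decide this, because convergence in norm does not control $E$.

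We prove that no amount of coercivity suffices. Given any coercive polyconvex density $W_0$ and any $M>0$, we construct a density $W\geq W_0$, differing from $W_0$ only at strains as extreme as we please, and a displacement-traction problem with smooth boundary values for which
\begin{equation}\label{gap0}
 \infty>\inf\{E(y)\mid y\text{ admissible and Lipschitz}\}\geq\min E+M
\end{equation}
(Theorem~\ref{thm:mixed}). The difference $W-W_0$ is smooth, polyconvex, frame indifferent and independent of $x$. In this example the clamped part of the boundary has cusps. In a second one, all geometric data are smooth and the gap is caused by frictionless contact with an obstacle, which may be a clamped part of the body (Theorem~\ref{thm:contact}). In both cases, the minimizers of $E_\sigma$ accumulate only at states which do not minimize $E$ (Corollary~\ref{cor:sigma}). Thus the convergence result of \cite{KV} cannot in general be extended to $\sigma\to0$ in the presence of boundary conditions, for any choice of the exponents allowed there. Remark~\ref{rem:limits} describes what our examples do not cover.

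As in \cite{FHM}, the singular states are built from conformal maps, here in the form $Y(z,x_3)=(f(z),x_3)$ with $f$ holomorphic and $f'$ unbounded near $z=0$. The new ingredient is a family of polyconvex functions which vanish at moderate strains and force the vertical material fibers to be straight wherever the horizontal stretch is large (Section~\ref{sec:model}). The corresponding differential inclusions have a unique continuation property (Section~\ref{sec:rigid}). Straight fibers project conditions imposed at different heights onto a single plane, where smooth data become singular. In Section~\ref{sec:main}, we use this to show that a deformation of low energy which is close to $Y$ at one scale must be close to it at the next.

\section{The model and structural assumptions\label{sec:model}}

\subsection{The elastic energy}
Let $\GL:=\{F\in\RR^{3\times3}\mid\det F>0\}$. Energy densities are understood to be $+\infty$ outside of $\GL$. We start from a density $W_0:\GL\to[0,\infty)$ such that
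\begin{equation}\label{W0}
\begin{aligned}
 &W_0\text{ is a convex function of }(F,\cof F,\det F)\in\RR^{18}\times(0,\infty),\\
 &W_0(F)\geq c_1\big(\abs F^p+(\det F)^{-q}\big)-c_2,
\end{aligned}
\end{equation}
with $p>3$ and $q,c_1>0$. Maps in $W^{1,p}$ are identified with their continuous representatives.

The data of the boundary value problem are a bounded smooth domain $\Omega$, a nonempty relatively open set $\Lambda_D\subset\partial\Omega$, an open and possibly empty obstacle $O\subset\RR^3$, and an orientation preserving $C^\infty$ embedding $y_0:\bar\Omega\to\RR^3\setminus O$. We set
\[
 \cA:=\{y\in W^{1,p}(\Omega;\RR^3)\mid y=y_0\text{ on }\Lambda_D,\ y(\Omega)\cap O=\emptyset\}
\]
and let $\cA_{CN}$ be the subset on which \eqref{CN} holds. If $W$ satisfies \eqref{W0}, then $E(y_0)<\infty$, and $m:=\min_{\cA_{CN}}E$ exists by the direct method \cite{Ba77,CN}. We say that the problem has a \emph{gap of size $M$} if
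\begin{equation}\label{gap}
\begin{aligned}
 &\text{no $y\in\cA$ with $E(y)\leq m+M$ is the uniform limit of}\\
 &\text{a sequence in $\cA\cap W^{1,\infty}$ along which $E$ is bounded.}
\end{aligned}
\end{equation}
Applied to constant sequences, this gives \eqref{gap0}, both with and without the constraint \eqref{CN}. In addition, \eqref{gap} contains the repulsion property known from one-dimensional problems \cite{BM}.

\subsection{Additional terms acting at extreme strains}
Let $F_1,F_2,F_3$ denote the columns of $F$ and define
\[
 \tau(F):=\tfrac12\big(\abs{F_1}^2+\abs{F_2}^2+\abs{F_2\times F_3}^2+\abs{F_3\times F_1}^2\big)^{1/2}.
\]
This is a seminorm of $(F,\cof F)$, and
\begin{equation}\label{tau}
 \tau(F)^2-\det F=\tfrac14\abs{F_1-F_2\times F_3}^2+\tfrac14\abs{F_2-F_3\times F_1}^2 .
\end{equation}
For $F\in\GL$, the right hand side vanishes precisely if the columns are orthogonal, $\abs{F_1}=\abs{F_2}$ and $\abs{F_3}=1$. Its zero set in $\GL$ is therefore
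\[
 K:=\{Q\diag(t,t,1)\mid Q\in SO(3),\ t>0\},
\]
and $\tau=t$ on $K$.

Fix a smooth, convex and nondecreasing function $\phi:\RR\to[0,\infty)$ with zero set $(-\infty,0]$. Also fix a smooth, convex and increasing function $\psi$ on $[0,\infty)$ with
\[
 \psi(t)\leq t^2,\qquad \psi(t)\leq0\ \text{ for }t\leq\tfrac14,\qquad\psi(t)=t^2\ \text{ for }t\geq1 .
\]
An example is $\psi(t)=t^2-2\int_t^\infty(r-t)\chi(r)\,dr$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $a\geq1$, let
\[
 P_a(F):=\phi\big(a^2\psi(\tau(F)/a)-\det F\big)+\phi\big(a^{-1}-\det F\big).
\]

\begin{lem}\label{lem:P}
$P_a$ is nonnegative, polyconvex, frame indifferent and smooth on $\GL$. Moreover,
\begin{enumerate}
\item[(i)] $P_a(F)=0$ if $\det F\geq1/a$ and either $F\in K$ or $\tau(F)\leq a/4$;
\item[(ii)] if $P_a(F)=0$, then $\det F\geq1/a$, and $F$ lies in $K$ or in the compact subset $\{\det\geq1/a,\ \tau\leq a\}$ of $\GL$.
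\end{enumerate}
\end{lem}

\begin{proof}
The first assertions and (i) follow from the properties of $\phi$, $\psi$ and $\tau$. If $P_a(F)=0$ and $\tau(F)\geq a$, then $\tau(F)^2\leq\det F$, whence $F\in K$ by \eqref{tau}. The set in (ii) is bounded because $(\det F)F_3=(F_2\times F_3)\times(F_3\times F_1)$.
\end{proof}

Our densities have the form
\begin{equation}\label{W}
 W:=W_0+\sum_{k=0}^\infty A_kP_{a_k},\qquad a_k:=a_0+k,\quad a_0\geq1,\quad A_k>0 .
\end{equation}
The $k$-th term vanishes if $\tau\leq a_k/4$ and $\det\geq1/a_k$. Hence the sum is locally finite, also as a function on $\RR^{18}\times(0,\infty)$. For any choice of the weights, $W$ therefore satisfies \eqref{W0}, and it inherits smoothness, frame indifference and strict polyconvexity from $W_0$. If $\cF\subset\GL$ is compact and $a_0$ is large enough, then $W=W_0$ on $\cF$.

\section{Rigidity at large horizontal stretch\label{sec:rigid}}

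We write $x=(z,x_3)$ with $z=x_1+ix_2$, and $v':=(v_1,v_2)\in\RR^2=\CC$ for $v\in\RR^3$. Let $\omega\subset\RR^3$ be a domain. A map $y\in W^{1,p}_{loc}(\omega;\RR^3)$ with $P_a(\nabla y)=0$ a.e.\ is called an \emph{$a$-state}. A real analytic map $Z$ with $\nabla Z\in K$ is called an \emph{exact state}. By Lemma~\ref{lem:P}, an exact state with $\tau(\nabla Z)\geq1$ is an $a$-state for every $a$.

\subsection{Illustration: exact states}
Every exact state satisfies
\begin{equation}\label{exact}
 \partial_2Z=\partial_3Z\times\partial_1Z\qquad\text{and}\qquad\partial_{33}Z=0 .
\end{equation}
For the second identity, notice that $\abs{\partial_3Z}=1$ and $\partial_3Z\cdot\partial_jZ=0$ for $j=1,2$. These give $\partial_{33}Z\cdot\partial_3Z=0$ and $\partial_{33}Z\cdot\partial_jZ=-\partial_3Z\cdot\partial_{j3}Z=0$.

If $f$ is holomorphic and $f'\neq0$, then $(f(z),x_3)$ is an exact state with $\tau=\abs{f'}$. Another example, for $\kappa\in\RR$ and $1+2\kappa x_3>0$, is
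\begin{equation}\label{Sigma}
 \Sigma_\kappa(z,x_3):=(0,x_3)+\frac{1+2\kappa x_3}{1+\kappa^2\abs z^2}\,\big(z,-\kappa\abs z^2\big),
\end{equation}
for which $\tau$ equals the fraction in \eqref{Sigma}. Indeed, $\Sigma_0$ is the identity, and otherwise
\[
 \Sigma_\kappa(z,x_3)=\Big(\frac1{2\kappa}+x_3\Big)S(\kappa z)-\frac{e_3}{2\kappa},\qquad S(w):=\frac{(2w,1-\abs w^2)}{1+\abs w^2},
\]
where $S$ is the inverse stereographic projection.

\subsection{Analytic investigation of the differential inclusion}
The zero set of $P_a$ contains a large open set, so $a$-states are in general very flexible. This changes near an exact state whose stretch is large compared to $a$.

\begin{thm}[rigidity]\label{thm:rigid}
For every $a\geq1$ there exists $T(a)\geq1$ such that the following holds for each exact state $Z$ on a domain $\omega$ with $\tau(\nabla Z)>T(a)$.
\begin{enumerate}
\item[(i)] If an $a$-state on $\omega$ coincides with $Z$ on a nonempty open set, then it coincides with $Z$ on $\omega$.
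\item[(ii)] If $a$-states $y_n$ converge to $Z$ uniformly on $\omega$ and $\omega'\Subset\omega$, then $y_n$ is an exact state on $\omega'$ for all large $n$, and $y_n\to Z$ in $C^2(\bar\omega')$.
\end{enumerate}
\end{thm}

For the proof, we work with local inverses.

\begin{lem}\label{lem:inverse}
An $a$-state $y$ on $\omega$ is an open map, and it is locally injective on a dense, open and connected subset of $\omega$. If $y$ maps an open set $U$ homeomorphically onto $V$, then the inverse $h:V\to U$ is locally Lipschitz. The fields
\[
 b_1:=\nabla h_2\times\nabla h_3,\qquad b_2:=\nabla h_3\times\nabla h_1
\]
are divergence free, and there is $R=R(a)\geq1$ such that a.e.\ in $V$,
\begin{gather}
 \abs{\nabla h}\leq R,\qquad\abs{b_1}\leq R,\qquad\abs{\nabla h'}^2\leq R\det\nabla h,\label{h1}\\
 \det\nabla h<1/R\ \Longrightarrow\ (\nabla h)^{-1}\in K,\ b_1=\nabla h_1,\ b_2=\nabla h_2 .\label{h2}
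\end{gather}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:P}~(ii), $\abs{\nabla y}^3/\det\nabla y\leq C(a)\abs{\nabla y}\in L^p_{loc}$. A nonconstant map in $W^{1,3}_{loc}$ whose distortion is locally integrable with an exponent larger than $2$ is open and discrete \cite{VM}. The branch set of such a map is closed and has topological dimension at most one \cite{Va}, so its complement is dense and connected.

For $\Phi\in C_c^\infty(V;\RR^3)$, the change of variables formula and the Piola identity give
\[
 \int_Vh_j\Div\Phi\,dv=\int_Ux_j(\Div\Phi)(y)\det\nabla y\,dx=-\int_U\Phi(y)\cdot(\cof\nabla y)e_j\,dx .
\]
Thus $h\in W^{1,1}_{loc}$ and $\nabla h=(\nabla y)^{-1}\circ h$. If $\nabla y=Q\diag(t,t,1)$, where $t^2\geq1/a$, then the rows of $\nabla h$ are $Qe_1/t$, $Qe_2/t$ and $Qe_3$, and the assertions are immediate. Otherwise $\nabla h$ lies in a compact subset of $\GL$ which depends only on $a$. There, \eqref{h1} and $\det\nabla h\geq1/R$ hold for $R$ large enough.
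\end{proof}

The next lemma says that small inclusions of moderate strain cannot occur inside a strongly stretched region. It is related to the incompatibility of sets of gradients studied in \cite{BJ}, and its proof follows the usual excess decay scheme, cf.~\cite{Gi}.

\begin{lem}\label{lem:flat}
There exists $\eps=\eps(a)>0$ with the following property. If $h$ is as in Lemma~\ref{lem:inverse}, $B_r=B_r(v_0)\subset V$ and $\abs{h_1-c}\leq\eps r$ on $B_r$ for a constant $c$, then $(\nabla h)^{-1}\in K$ a.e.\ in $B_{r/2}$, and $h'$ is harmonic there.
\end{lem}

\begin{proof}
Let $u:=h_1$, $D:=\{\det\nabla h\geq1/R\}$ and $\gamma:=1/(4R^2)$. By \eqref{h2}, it suffices to show that $\abs{D\cap B_{r/2}}=0$. All constants below depend only on $R$.

Let $\xi\in\RR^3$ with $\abs\xi\leq\gamma$. Since $b_1\cdot\nabla u=\det\nabla h$, we have
\[
 \abs{\nabla u}\geq4\gamma\quad\text{and}\quad(b_1-\xi)\cdot(\nabla u-\xi)\geq\frac1{2R}\qquad\text{on }D,
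\]
while $b_1=\nabla u$ outside of $D$. Consequently, a.e.\ in $B_r$,
\[
 \abs{b_1-\xi}\leq C\abs{\nabla u-\xi},\qquad\abs{\nabla u-\xi}^2\leq C(b_1-\xi)\cdot(\nabla u-\xi).
\]
As $\Div(b_1-\xi)=0$, the function $v\mapsto u(v)-\xi\cdot v$ satisfies the Caccioppoli inequality on every ball in $B_r$. By Gehring's lemma \cite[Chapter~V]{Gi}, there is $\ell>2$ such that on such balls,
\begin{equation}\label{gehring}
 \fint_{B_{\rho/2}(v)}\abs{\nabla u-\xi}^\ell\leq C\Big(\fint_{B_\rho(v)}\abs{\nabla u-\xi}^2\Big)^{\ell/2}.
\end{equation}

Fix $v\in B_{r/2}$. For $\rho\leq r/4$, let $\xi_\rho$ be the mean of $\nabla u$ on $B_\rho(v)$ and $e(\rho):=(\fint_{B_\rho(v)}\abs{\nabla u-\xi_\rho}^2)^{1/2}$. Suppose that $\abs{\xi_\rho}\leq\gamma$, and let $w$ be the harmonic function on $B_{\rho/2}(v)$ with the boundary values of $u$. We test $\Div b_1=0$ with $u-w$ and use $\abs{b_1-\nabla u}^2\leq4R^21_D\leq C\abs{\nabla u-\xi_\rho}^\ell$ together with \eqref{gehring}. This gives
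\[
 \fint_{B_{\rho/2}(v)}\abs{\nabla u-\nabla w}^2\leq\fint_{B_{\rho/2}(v)}\abs{\nabla u-b_1}^2\leq Ce(\rho)^\ell .
\]
The interior estimates for $w$ now imply, for $0<\theta<\frac12$,
\[
 e(\theta\rho)\leq C\theta e(\rho)+C\theta^{-3/2}e(\rho)^{\ell/2},\qquad\abs{\xi_{\theta\rho}-\xi_\rho}\leq\theta^{-3/2}e(\rho).
\]
We can thus choose $\theta$ and then $e_0>0$ so that $e(\theta\rho)\leq\frac12e(\rho)$ whenever $e(\rho)\leq e_0$ and $\abs{\xi_\rho}\leq\gamma$. The Caccioppoli inequality with $\xi=0$ yields $\abs{\xi_{r/4}}+e(r/4)\leq C\eps$. For small $\eps$, induction gives $e(\rho_j)\leq2^{-j}C\eps$ and $\abs{\xi_{\rho_j}}\leq\gamma$ for all $\rho_j=\theta^jr/4$. Hence $\abs{\nabla u}\leq\gamma$ at each Lebesgue point in $B_{r/2}$, and $\abs{D\cap B_{r/2}}=0$.
\end{proof}

To propagate the smallness required in Lemma~\ref{lem:flat}, we adapt the double logarithmic estimate from the theory of mappings of finite distortion, cf.~\cite{VM}.

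\begin{lem}\label{lem:small}
For every $\eps>0$ there exists $\delta=\delta(a,\eps)>0$ with the following property. Let $h$ be as in Lemma~\ref{lem:inverse}, $B_{2r}=B_{2r}(v_0)\subset V$ and $c\in\RR^2$. If $\abs{h'-c}\leq\delta r$ on a ball of radius $r/2$ contained in $B_r$, then $\abs{h'-c}\leq\eps r$ on $B_r$.
\end{lem}

\begin{proof}
We may assume that $r=1$, $c=0$ and $\delta\leq1$. Then $\abs{h'}\leq5R$ on $B_2$. With $\Lambda:=100R^2$, define
\[
 \mu:=\abs{h'}^2+\delta^2,\qquad L:=\log(\Lambda/\mu)\geq1,\qquad G:=\frac{\abs{\nabla h'}}{\sqrt\mu\,L}.
\]
Let $g(\mu):=1/(\mu L)$ and $X:=g(\mu)(h_1b_1+h_2b_2)$, so that $\abs X\leq RG$. We have $g'\leq0$, $(\mu g)'=1/(\mu L^2)$, and $b_i\cdot\nabla h_j$ equals $\det\nabla h$ for $i=j$ and $0$ otherwise. By \eqref{h1},
\[
 \Div X=2\big(g(\mu)+\abs{h'}^2g'(\mu)\big)\det\nabla h\geq\frac{2\det\nabla h}{\mu L^2}\geq\frac2RG^2 .
\]
Testing with the square of a cut-off function shows that $\int_{B_1}G^2\leq C(a)$. Since $\abs{\nabla\log L}\leq2G$, Poincar\'e's inequality provides $\lambda\in\RR$ with
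\[
 \int_{B_1}\abs{\log L-\lambda}^2\leq C(a).
\]
By the hypothesis, $\lambda\geq\log\log(\Lambda/2\delta^2)-C(a)$. If $\abs{h'}>\eps$ at some point of $B_1$, then $\abs{h'}>\eps/2$ within distance $\eps/2R$ of it, which gives $\lambda\leq C(a,\eps)$. For small $\delta$, these bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\eps:=\eps(a)$, $\delta:=\delta(a,\eps)$ and $T(a):=\max\{1,2/\eps,1/\delta\}$. If $H$ is a local inverse of $Z$ defined on a ball, then $H'$ has Lipschitz constant at most $1/T(a)$.

\smallskip
\noindent{\bf (i) Unique continuation.}
Let $y$ be the given $a$-state. By Lemma~\ref{lem:inverse} and continuity, we may assume that $y$ is locally injective on $\omega$. Suppose that the interior of $\{y=Z\}$ has a boundary point $x\in\omega$. Let $h$ and $H$ be the local inverses of $y$ and $Z$ at $x$, defined on a small ball $V$ centered at $y(x)=Z(x)$. The center of $V$ is then a boundary point of the interior $V_0$ of $\{h=H\}$. Hence some open ball in $V_0$ touches $\partial V_0$ at a point $v_0\in V$.

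For small $r$, we have $B_{2r}(v_0)\subset V$, and $V_0\cap B_r(v_0)$ contains a ball of radius $r/2$. On this ball, $\abs{h'-H'(v_0)}\leq\delta r$. By Lemmas~\ref{lem:small} and~\ref{lem:flat}, $h'$ is harmonic in $B_{r/2}(v_0)$, and $(\nabla h)^{-1}\in K$ a.e.\ there. The latter implies
\begin{equation}\label{h3}
 \nabla h_3=\frac{\nabla h_1\times\nabla h_2}{\abs{\nabla h_1\times\nabla h_2}} .
\end{equation}
Analyticity gives $h'=H'$ on $B_{r/2}(v_0)$, and then \eqref{h3} gives $h_3=H_3$. This contradicts $v_0\in\partial V_0$.

\smallskip
\noindent{\bf (ii) Smooth convergence.}
It suffices to argue near a point $x\in\omega$. Choose a ball $B\Subset\omega$ centered at $x$ with $Z$ injective on $\bar B$, and let $H$ be the inverse. Choose a ball $B_r\Subset Z(B)$ centered at $Z(x)$. For large $n$, $\deg(y_n,B,\cdot)=1$ on $B_r$. As $\det\nabla y_n>0$ a.e., almost every point of $B_r$ has exactly one preimage in $B$ \cite[Chapter~5]{FG}. Since $y_n$ is open, this is true for every point of $B_r$. The resulting inverses $h^n$ converge to $H$ uniformly.

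Because $\abs{H_1-x_1}\leq\eps r/2$ on $B_r$, Lemma~\ref{lem:flat} applies to $h^n$ for large $n$. The harmonic maps $(h^n)'$ converge smoothly on $\bar B_{r/4}$. By \eqref{h3}, the third components are analytic there for large $n$ and converge smoothly, too. The assertion follows from the inverse function theorem.
\end{proof}

\begin{cor}\label{cor:cauchy}
Let $B$ be a ball centered on $\partial\Omega$ and let $Z$ be an exact state on $\Omega\cup B$ with $\tau(\nabla Z)>T(a)$. If $y\in W^{1,p}(\Omega;\RR^3)$ is an $a$-state and $y=Z$ on $B\cap\partial\Omega$, then $y=Z$ on $\Omega$.
\end{cor}

\begin{proof}
Extend $y$ by $Z$ to $\Omega\cup B$ and apply Theorem~\ref{thm:rigid}~(i).
\end{proof}

\section{Energy gaps and failure of convergence\label{sec:main}}

Throughout this section, $W_0$ satisfies \eqref{W0}, $\cF\subset\GL$ is compact and $M>0$. Our main result is the following.

\begin{thm}[displacement-traction problem]\label{thm:mixed}
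There is a bounded, smooth and convex domain $\Omega$ with $0\in\partial\Omega$, independent of $W_0$, $\cF$ and $M$, with the following property. For every sufficiently small $\varrho>0$, there exist a density $W$ of the form \eqref{W} with $W=W_0$ on $\cF$, an orientation preserving $C^\infty$ embedding $y_0$ of $\bar\Omega$ and a relatively open set $\Lambda_D\supset\partial\Omega\setminus B_\varrho(0)$ such that the problem with $O=\emptyset$ has a gap of size $M$.
\end{thm}

\begin{thm}[frictionless contact]\label{thm:contact}
Suppose in addition that $W_0(F)\leq C\abs F^{\bar p}$ for $\det F\geq1$, with some $\bar p<\infty$. Then there exist a density $W$ of the form \eqref{W} with $W=W_0$ on $\cF$, a bounded smooth domain $\Omega$, a smooth disc $\Lambda_D\subset\partial\Omega$, a bounded open set $O$ with smooth boundary and an orientation preserving $C^\infty$ embedding $y_0:\bar\Omega\to\RR^3\setminus O$ such that the problem has a gap of size $M$.
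\end{thm}

\begin{cor}[vanishing second gradient]\label{cor:sigma}
In the situation of either theorem, let $s>3$ and let $y_\sigma$ minimize \eqref{Esigma} in $\cA_{CN}\cap W^{2,s}$. Then $E_\sigma(y_\sigma)>m+M$ for every $\sigma>0$. Moreover, every weak accumulation point $y$ of $(y_\sigma)$ in $W^{1,p}$ as $\sigma\to0$ satisfies $E(y)>m+M$. In particular, $E_\sigma$ does not $\Gamma$-converge to $E$ on $\cA_{CN}$.
\end{cor}

\begin{proof}
The maps $y_\sigma$ are Lipschitz, and $E(y_\sigma)\leq E_1(y_0)$ for $\sigma\leq1$. Since weak convergence in $W^{1,p}$ implies uniform convergence, all assertions follow from \eqref{gap}.
\end{proof}

\begin{rem}[coercivity]
Every continuous function on $\GL$ lies below a smooth, isotropic density $W_0(F)=\Phi(\abs F^2+2/\det F)$ with $\Phi$ convex and increasing, because the argument of $\Phi$ has compact sublevel sets. Theorem~\ref{thm:mixed} therefore allows any prescribed lower bound on $W$. Already for $\frac3p+\frac1q<\frac12$, all maps of finite energy in $\cA_{CN}$ are open by \cite{VM}, and hence injective in $\Omega$.
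\end{rem}

\begin{rem}[penalized energies]
If $q>3s/(s-3)$, then $W$ satisfies the assumptions of \cite{KV}. For fixed $\sigma$, the penalized functionals $E_{\eps,\sigma}$ of that paper are equi-coercive in $W^{2,s}$ and satisfy $\liminf_{\eps\to0}E_{\eps,\sigma}(y_\eps)\geq E_\sigma(y)$ whenever $y_\eps\rightharpoonup y$. With the boundary condition of Theorem~\ref{thm:mixed}, it follows that $\liminf_{\eps\to0}\inf E_{\eps,\sigma}\geq m+M$ for every $\sigma>0$.
\end{rem}

\begin{rem}[self-contact]
Theorem~\ref{thm:contact} can be read as a statement about \eqref{CN}. Add a distant translate of $O$ to the reference configuration, and prescribe the translation back to $O$ on its whole boundary. By degree theory, the image of this part always contains $O$. Hence \eqref{CN} for the enlarged, disconnected body implies $y(\Omega)\cap O=\emptyset$. By polyconvexity, the translation minimizes the energy of the added part, so \eqref{gap0} persists.
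\end{rem}

\begin{rem}[what is not covered]\label{rem:limits}
The terms $P_a$ are transversely isotropic but not isotropic. The weights $A_k$ come from a compactness argument, and we have no upper bound on the growth of $W$. The set $\Lambda_D$ in Theorem~\ref{thm:mixed} contains a strip whose width tends to zero at the origin. We make no claim about the pure displacement problem or about the unmodified density $\abs F^p+(\det F)^{-q}$.
\end{rem}

From now on, $a_0$ is fixed so large that $P_a=0$ on $\cF$ for all $a\geq a_0$. In both proofs, the weights are selected by the following lemma.

\begin{lem}\label{lem:weights}
Let $\cC\subset W^{1,p}(\Omega;\RR^3)$ be weakly sequentially closed, and suppose that its elements agree on a nonempty relatively open subset of $\partial\Omega$. Let $\cU_0:=C(\bar\Omega;\RR^3)$, and let $\cU_1,\cU_2,\ldots$ be open subsets of $\cU_0$ such that
\begin{enumerate}
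\item[(a)] for $k\geq0$, each $a_k$-state in $\cC\cap\overline{\cU_k}$ belongs to $\cU_{k+1}$;
\item[(b)] each Lipschitz map belongs to only finitely many $\cU_k$.
\end{enumerate}
Then for every $N>0$, the weights in \eqref{W} can be chosen so that no $y\in\cC$ with $E(y)\leq N$ is the uniform limit of Lipschitz maps in $\cC$ with bounded energy.
\end{lem}

\begin{proof}
For each $k$, there is $A_k>0$ such that for all $y\in\cC\cap\cU_k$,
\begin{equation}\label{step}
 \int_\Omega\big(W_0+A_kP_{a_k}\big)(\nabla y)\,dx\leq N+k\quad\Longrightarrow\quad y\in\cU_{k+1}.
\end{equation}
Otherwise, there would be a sequence in $(\cC\cap\cU_k)\setminus\cU_{k+1}$ which is bounded in $W^{1,p}$ and along which $\int P_{a_k}(\nabla y)\,dx\to0$. A subsequence converges weakly and uniformly. Since $p>3$ and $P_{a_k}$ is polyconvex, the limit is an $a_k$-state by lower semicontinuity. It lies in $(\cC\cap\overline{\cU_k})\setminus\cU_{k+1}$, contrary to (a).

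Now let $y\in\cC$ with $E(y)\leq N$. By \eqref{step}, $y\in\cU_k$ for all $k$. Suppose that $y_n\in\cC$ converges to $y$ uniformly with bounded energy, and fix $k$ with $\sup_nE(y_n)\leq N+k$. For large $n$, $y_n\in\cU_k$. Then \eqref{step} gives $y_n\in\cU_l$ for all $l\geq k$, and $y_n$ is not Lipschitz by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $\beta(t):=e^{-1/t^2}$ and $\beta(0):=0$. This function is convex near $0$. We can therefore choose a bounded, smooth and convex domain $\Omega$ which coincides with $\{x_1>x_2^2+\beta(x_3)\}$ near the origin. Let $\varrho<1$ be so small that this description holds in $B_{2\varrho}(0)$. By convexity, $\bar\Omega\setminus\{0\}\subset\{x_1>0\}$. Set $\Gamma:=\partial\Omega\cap\{x_2=0\}$.

\smallskip
\noindent{\bf (i) The singular state.}
Fix $T>T(a_0)$. For numbers $0<t_1\leq\frac12$ and $0<t_{j+1}\leq t_j/2$, define
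\[
 f(z):=Tz+\sum_{j\geq1}t_j\log\Big(1+\frac z{t_j}\Big),\qquad f'(z)=T+\sum_{j\geq1}\frac{t_j}{z+t_j}.
\]
On $\{\re z\geq0\}$, the $j$-th term of $f$ is bounded by $C(t_j\abs z)^{1/2}$. Hence $f$ is continuous on this half-plane and holomorphic in its interior. Each term of the second series has positive real part, has modulus at most $\min\{1,t_j/\abs z\}$, and tends to $1$ as $z\to0$. Thus
\begin{equation}\label{fprime}
\begin{gathered}
 \re f'\geq T,\qquad\re f'(z)\to\infty\ \text{ as }z\to0,\\
 \abs{f'(z)}\leq T+j+1\ \text{ for }\abs z\geq t_j .
\end{gathered}
\end{equation}
We choose the $t_j$ so small that $t_j^2W_0(F)\leq2^{-j}$ for all $F\in K$ with $T\leq\tau(F)\leq T+j+2$. Then the exact state $Y(x):=(f(z),x_3)$ satisfies $\int_\Omega W_0(\nabla Y)\,dx<\infty$. By Lemma~\ref{lem:P}, this integral equals $E(Y)$ for any choice of the weights. Let
\[
 \cC:=\{y\in W^{1,p}(\Omega;\RR^3)\mid y=Y\text{ on }\Gamma\cup(\partial\Omega\setminus B_\varrho(0))\}.
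\]

\smallskip
\noindent{\bf (ii) Rigidity near the origin.}
For $k\geq1$, choose $r_k\searrow0$ such that $\abs{f'}>T(a_k)$ on the convex set $\Omega_k:=\Omega\cap\{\abs z<r_k\}$. Choose a ball $\omega_k\Subset\Omega_k$ with center $x^k=(\xi_k,0,0)$, $\xi_k>0$. We claim that there is $0<\delta_k\leq\xi_k$ such that each $a_k$-state $y\in\cC$ with $\abs{y-Y}\leq\delta_k$ on $\omega_k$ coincides with $Y$ on $\Omega_k$.

It suffices to show that $a_k$-states $y_n\in\cC$ which converge to $Y$ uniformly on $\omega_k$ coincide with $Y$ on $\Omega_k$ for large $n$. By Theorem~\ref{thm:rigid}~(ii), $y_n$ is an exact state on a fixed smaller ball around $x^k$ and converges to $Y$ in $C^2$ there. For $z$ in a small disc $\Delta$ around $\xi_k$ and $x_3\in\RR$, we can thus define
\[
 Z_n(z,x_3):=y_n(z,0)+x_3\,\partial_3y_n(z,0).
\]
By \eqref{exact}, $Z_n=y_n$ near $x^k$. Hence the analytic function $\tau(\nabla Z_n)^2-\det\nabla Z_n$ vanishes identically. Moreover, $Z_n\to Y$ in $C^1$ on the convex set $\omega:=\Omega\cap(\Delta\times\RR)$. For large $n$, $Z_n$ is therefore an exact state on $\omega$ with $\tau(\nabla Z_n)>T(a_k)$. Theorem~\ref{thm:rigid}~(i) gives $y_n=Z_n$ on $\bar\omega$.

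For real $z\in\Delta$, the fiber $\bar\Omega\cap(\{z\}\times\RR)$ is a segment with both endpoints on $\Gamma$. The maps $y_n$ and $Y$ are affine on it and agree at the endpoints. Consequently, $y_n=Y$ on $\omega\cap\{x_2=0\}$. Both maps are analytic solutions of the first equation in \eqref{exact}, which determines all their derivatives on this plane from their values on it. Thus $y_n=Y$ near $x^k$, and Theorem~\ref{thm:rigid}~(i) gives $y_n=Y$ on $\Omega_k$.

\smallskip
\noindent{\bf (iii) Choice of $W$.}
For $k\geq1$, let $\cU_k$ consist of all continuous maps $y$ with $\abs{y-Y}<\delta_k$ on $\bar\omega_k\cup\{0\}$. Condition (a) of Lemma~\ref{lem:weights} follows from Corollary~\ref{cor:cauchy} for $k=0$, and from step (ii) and $\omega_{k+1}\subset\Omega_k$ for $k\geq1$. If $y\in\cU_k$, then
\[
 \frac{\abs{y(x^k)-y(0)}}{\abs{x^k}}\geq\frac{f(\xi_k)}{\xi_k}-2 .
\]
By \eqref{fprime}, the right hand side tends to infinity, which gives (b). We fix the weights provided by the lemma for $N:=E(Y)+1+M$.

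\smallskip
\noindent{\bf (iv) Smooth boundary values.}
Let $\chi\in C_c^\infty(B_\varrho(0))$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. For $J\in\mathbb N$, let $g(z):=\sum_{j>J}t_j\log(1+z/t_j)$, and set
\[
 y_0(x):=(u_0(x),x_3),\qquad u_0(x):=f(z)+\chi(x)\big(g(\beta(x_3))-g(z)\big).
\]
Since $z=\beta(x_3)$ on $\Gamma\cap B_\varrho(0)$, we have $y_0=Y$ on $\Gamma$ and outside of $\operatorname{supp}\chi$.

Cauchy's estimates give $\abs{g^{(l)}(t)}\leq C_lt^{1/2-l}$ for $t>0$, while $\abs{\beta^{(l)}(t)}\leq C_l\abs t^{-3l}\beta(t)$ for $\abs t\leq1$. By the chain rule, $\abs{(g\circ\beta)^{(l)}(t)}\leq C_l\abs t^{-3l}\beta(t)^{1/2}$, so $g\circ\beta$ is smooth. As $f-g$ is holomorphic near $0$, we obtain $y_0\in C^\infty(\bar\Omega)$.

The horizontal gradient $\nabla'u_0\in\RR^{2\times2}$ is multiplication by the complex number $f'-\chi g'$, whose real part is at least $T\geq1$, plus a term bounded by $C2^{-J/2}$. We fix $J$ so large that
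\begin{equation}\label{mono}
 \sym\nabla'u_0\geq\tfrac34I .
\end{equation}
This implies $\det\nabla y_0>0$. It also makes $u_0$ strictly monotone on each horizontal slice of $\bar\Omega$, since these slices are convex. Hence $y_0$ is an embedding.

\smallskip
\noindent{\bf (v) The set $\Lambda_D$ and a competitor.}
It remains to widen the curve $\Gamma$ at a small cost. For $j\geq1$, let $d_j$ be the distance to $\Gamma\cap\{2^{-j}\varrho\leq\abs x\leq2^{1-j}\varrho\}$. The compact sets $N_j:=\bar\Omega\cap\{d_j\leq2^{-j-1}\varrho\}$ form a locally finite family in $\bar\Omega\setminus\{0\}$. On $N_j$, the map $Y$ is smooth and $\abs{y_0-Y}\leq L_jd_j$ for some constant $L_j$. For $0<\rho_j<2^{-j-1}\varrho$, define
\[
 \eta_j:=\min\Big\{1,\Big[\frac{\log(\rho_j/d_j)}{\log(1/\rho_j)}\Big]^+\Big\},\qquad\eta:=\sup_j\eta_j,\qquad y_1:=Y+\eta\,(y_0-Y),
\]
with $y_1(0):=0$. This map is continuous on $\bar\Omega$, locally Lipschitz away from $0$, and of the form $(u_1(x),x_3)$.

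If $\rho_j$ is small, then $\abs{y_0-Y}\abs{\nabla\eta_j}\leq L_j/\log(1/\rho_j)\leq\frac14$. Together with \eqref{fprime} and \eqref{mono}, this gives $\sym\nabla'u_1\geq\frac12I$ a.e., so $y_1$ is injective. It also shows that on $\{\eta=\eta_j>0\}$, the gradient $\nabla y_1$ stays in a compact subset of $\GL$ which does not depend on $\rho_j$. The volume of $\{\eta_j>0\}$ tends to zero with $\rho_j$. We may therefore assume that the integral of $W(\nabla y_1)$ over $\{\eta=\eta_j>0\}$ is at most $2^{-j}$. Then $E(y_1)\leq E(Y)+1$, and in particular $y_1\in W^{1,p}$. Finally, set
\[
 \Lambda_D:=(\partial\Omega\setminus\operatorname{supp}\chi)\cup\bigcup_{j\geq1}\{x\in\partial\Omega\mid d_j(x)<\rho_j^2\}.
\]
Then $y_1\in\cA_{CN}$, whence $m+M\leq N$. Since $\Lambda_D\supset\Gamma\setminus\{0\}$, continuity gives $\cA\subset\cC$. Now \eqref{gap} follows from step (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
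This time, the singular line lies on a twisted part of the free boundary, and flat pieces of the obstacle take over the role of $\Gamma$.

\smallskip
\noindent{\bf (i) The data.}
Let $\theta_1:=0$, $\theta_2:=1/2$ and $\theta_3:=1/\sqrt2$. Choose nine distinct heights $s_{jl}\in(-1,1)$, $j,l=1,2,3$, with $s_{j1}<s_{j2}<s_{j3}$. Then choose a small $\rho_0>0$ and $\vartheta\in C_c^\infty((-1,1))$ such that
\[
 \vartheta(t)=\theta_j+(-1)^l\tfrac\pi2\qquad\text{for }\abs{t-s_{jl}}\leq2\rho_0 .
\]
Consider the twisted half-space $\mathcal H:=\{\re(e^{-i\vartheta(x_3)}z)>0\}$. On $\mathcal H$, we write $z=e^\zeta$ with $\abs{\im\zeta-\vartheta(x_3)}<\frac\pi2$. Let $\Omega\subset\mathcal H$ be a bounded smooth domain which contains $\mathcal H\cap\{\abs z<1,\abs{x_3}<2\}$. Let $\Lambda_D\subset\partial\Omega$ be a smooth disc whose closure misses the axis $\{z=0\}$.

Fix $\alpha\in(0,1)$ with $\bar p(1-\alpha)<2$, and let $Y(x):=(\lambda_0e^{\alpha\zeta},x_3)$. This is an exact state with $\tau(\nabla Y)=\lambda_0\alpha\abs z^{\alpha-1}$. We choose $\lambda_0\geq1$ so large that this quantity exceeds $2T(a_0)$ on $\Omega$. The map $Y$ is injective on $\bar\Omega$, and $E(Y)$ is finite and independent of the weights.

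The three planes $\Pi_j:=\{v\mid\im(e^{-i\alpha\theta_j}v')=0\}$ meet in the axis. For $\abs{x_3-s_{jl}}\leq2\rho_0$, the point $Y(x)$ lies outside the open half-space
\[
 \mathcal H_{jl}:=\{v\mid(-1)^l\im(e^{-i\alpha\theta_j}v')<0\}.
\]
Let $O$ be the union of nine smooth domains $O_{jl}$ with disjoint closures, where
\[
 \mathcal H_{jl}\cap B_{\rho_0}(s_{jl}e_3)\subset O_{jl}\subset\mathcal H_{jl}\cap B_{2\rho_0}(s_{jl}e_3).
\]
Then $Y(\bar\Omega)\cap O=\emptyset$.

Take a smooth, compactly supported vector field whose restriction to $\partial\Omega$ is a nonnegative multiple of the inner normal, zero on $\Lambda_D$ and positive on the axis. Its flow $\Psi$ at a positive time maps $\bar\Omega$ into $\bar\Omega\setminus\{z=0\}$. Hence $y_0:=Y\circ\Psi$ is a smooth embedding which avoids $O$ and equals $Y$ on $\Lambda_D$. With these data, $Y\in\cA_{CN}$ and $m\leq E(Y)$.

\smallskip
\noindent{\bf (ii) A family of singular states.}
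Let $\mu_0:=(\lambda_0,0,0)$ and $\eta:=\min\{\frac18,\frac14\rho_0\}$. For $\mu=(\lambda,\kappa,c)\in\RR^3$ with $\abs{\mu-\mu_0}\leq\eta$, define
\[
 Y_\mu(x):=\Sigma_\kappa(\lambda e^{\alpha\zeta},x_3)+ce_3 .
\]
For $k\geq1$, choose $1>r_k\searrow0$ so small that for all these $\mu$, whenever $\abs{e^\zeta}\leq r_k$ and $\abs{x_3}\leq2$,
\[
 \tau(\nabla Y_\mu)>2T(a_k),\qquad\abs{Y_\mu-x_3e_3}<\tfrac12\rho_0,\qquad\partial_3Y_\mu\cdot e_3>\tfrac12 .
\]
Set $\Omega_k:=\mathcal H\cap\{\abs z<r_k,\abs{x_3}<2\}$ and
\[
 \omega_k:=\big\{x\in\mathcal H\ \big|\ \tfrac12r_k<\abs z<r_k,\ \abs{\im\zeta-\vartheta(x_3)}<\tfrac\pi3,\ \abs{x_3}<2\big\}.
\]
Suppose that $a_k$-states $y_n\in\cA$ converge uniformly on $\omega_k$ to some $Y_\mu$ with $\abs{\mu-\mu_0}<\eta$. In the next two steps, we show that for large $n$,
\begin{equation}\label{claim}
 y_n=Y_{\mu_n}\ \text{ on }\Omega_k,\qquad\text{where }\mu_n\to\mu .
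\end{equation}

\smallskip
\noindent{\bf (iii) The fibers over three rays.}
We use the coordinates $(\zeta,x_3)$. Define the open rectangles
\[
 Q_t:=\big\{\zeta\ \big|\ \tfrac35r_k<\abs{e^\zeta}<\tfrac45r_k,\ \abs{\im\zeta-\vartheta(t)}<\tfrac\pi4\big\},\qquad Q:=\bigcup_{\abs t<1}Q_t .
\]
By Theorem~\ref{thm:rigid}~(ii), $y_n$ is an exact state on $\{\zeta\in Q_{x_3},\abs{x_3}<1\}$ and converges in $C^2$ there. For each $t$, consider the analytic functions $(y_n-t\partial_3y_n)(\cdot,t)$ and $\partial_3y_n(\cdot,t)$ on $Q_t$. By \eqref{exact}, the functions belonging to nearby values of $t$ agree on an open set. Cover $Q$ by finitely many $Q_t$, with $t$ increasing in small steps. At each step, the intersection of the new rectangle with the union of the previous ones is connected. The functions therefore combine to analytic functions $u_n$ and $\nu_n$ on $Q$.

As in step (ii) of the previous proof, $Z_n:=u_n(\zeta)+x_3\nu_n(\zeta)$ converges to $Y_\mu$ in $C^1(Q\times(-1,1))$. For large $n$, it is locally an exact state as a function of $x$, with $\tau(\nabla Z_n)>T(a_k)$. By Theorem~\ref{thm:rigid}~(i), $y_n=Z_n$ on the connected set
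\[
 \{\zeta\in Q,\ \abs{\im\zeta-\vartheta(x_3)}<\tfrac\pi2,\ \abs{x_3}<1\}\subset\Omega .
\]
If $\zeta\in Q$ and $\im\zeta=\theta_j$, then $(\zeta,s_{jl})$ lies in the closure of this set, so $Z_n(\zeta,s_{jl})\notin O$. This point belongs to $B_{\rho_0}(s_{jl}e_3)$, and hence it is not in $\mathcal H_{jl}$. The affine function $t\mapsto\im(e^{-i\alpha\theta_j}Z_n(\zeta,t)')$ is thus nonpositive at $s_{j1}$ and $s_{j3}$ and nonnegative at $s_{j2}$. It must vanish identically, that is,
\begin{equation}\label{planes}
 u_n(\zeta)\in\Pi_j\quad\text{and}\quad\nu_n(\zeta)\in\Pi_j\qquad\text{if }\im\zeta=\theta_j .
\end{equation}

\smallskip
\noindent{\bf (iv) Proof of \eqref{claim}.}
Let $D$ denote the derivative with respect to $\zeta\in\RR^2$. The vector $\nu_n$ is a unit normal of the immersion $u_n$, so $D\nu_n$ is tangential and $Du_n^TD\nu_n$ is symmetric. Since $Du_n+tD\nu_n$ is conformal for all small $t$, we get $D\nu_n=2\kappa_nDu_n$ for a scalar function $\kappa_n$. Equality of the mixed second derivatives shows that $\kappa_n$ is constant, and $\kappa_n\to\kappa$. By \eqref{planes}, the constant vector $\nu_n-2\kappa_nu_n$ lies on the axis. Hence $u_n$ parametrizes a part of a horizontal plane or of a sphere centered on the axis. Comparing with \eqref{Sigma}, we find
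\[
 Z_n=\Sigma_{\kappa_n}(g_n(\zeta),x_3)+c_ne_3,\qquad g_n:=\frac{2(u_n)'}{1+\nu_n\cdot e_3},
\]
with a constant $c_n$. Here $g_n\to\lambda e^{\alpha\zeta}$, and therefore $c_n\to c$. The map $g_n$ is conformal and orientation preserving, hence holomorphic.

By \eqref{planes}, $e^{-\alpha\zeta}g_n(\zeta)$ is real on the three segments $Q\cap\{\im\zeta=\theta_j\}$. Repeated Schwarz reflection extends this function to the vertical strip containing $Q$, with the periods $2i\theta_2=i$ and $2i\theta_3=i\sqrt2$. As these generate a dense subgroup of $i\RR$, the function is a real constant $\lambda_n$, and $\lambda_n\to\lambda$. Thus $y_n=Y_{\mu_n}$ on an open set, with $\mu_n:=(\lambda_n,\kappa_n,c_n)$. Theorem~\ref{thm:rigid}~(i) extends this identity to $\Omega_k$.

\smallskip
\noindent{\bf (v) Choice of $W$.}
Let $\mathcal M_k:=\{\mu\mid\abs{\mu-\mu_0}\leq(1-2^{-k})\eta\}$. By \eqref{claim} and the compactness of $\mathcal M_k$, there is $0<\delta_k\leq r_k$ with the following property: an $a_k$-state $y\in\cA$ with $\abs{y-Y_\mu}\leq\delta_k$ on $\omega_k$ for some $\mu\in\mathcal M_k$ coincides on $\Omega_k$ with $Y_{\tilde\mu}$ for some $\tilde\mu\in\mathcal M_{k+1}$. We apply Lemma~\ref{lem:weights} with $\cC:=\cA$, $N:=E(Y)+M$ and
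\[
 \cU_k:=\{y\mid\abs{y-Y_\mu}<\delta_k\text{ on }\bar\omega_k\text{ for some }\mu\in\mathcal M_k\},\qquad k\geq1 .
\]
Condition (a) holds by Corollary~\ref{cor:cauchy} for $k=0$ and by the choice of $\delta_k$ for $k\geq1$. If $y\in\cU_k$, its values at the two ends of a radial segment of length $r_k/2$ in $\bar\omega_k$ differ by at least $C^{-1}r_k^\alpha-2r_k$, with $C$ independent of $k$. Since $\alpha<1$, this gives (b), and \eqref{gap} follows.
\end{proof}

\end{document}
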